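\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\dt}{\mathbf{T}}

\title{\sc Periodic solutions for the Landau-Lifshitz-Gilbert equation by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A soft ferromagnetic particle that is small and elongated can respond periodically to a weak time-periodic magnetic field. This was proved for the Landau-Lifshitz-Gilbert equation (LLG) by A.~Huber, who used regular energy minimizers and a spectral analysis of the linearized flow. We give a short proof that needs neither. After a stereographic projection and a rescaling of the nonconstant part of the unknown, the solution is the fixed point of one contraction, and the shape condition enters only through the trace and the determinant of a $2\times2$ matrix. The admissible field amplitude turns out to be independent of the period and of the size of the particle.
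\end{abstract}

\section{Introduction}
In micromagnetism, the state of a ferromagnetic body $\Omega\subset\R^3$ is a field of unit vectors $m:\Omega\to S^2$, the magnetization (see \cite{HS} for the physical background). We consider a soft material, that is, one without crystalline anisotropy, and take the exchange length as the unit of length. In an external field $h_{\rm ext}$, the energy of $m$ is then
\begin{align*}
 E(m)=\int_\Omega\abs{\nabla m}^2\,dx+\int_{\R^3}\abs{H[m]}^2\,dx-2\int_\Omega h_{\rm ext}\cdot m\,dx\,,
\end{align*}
where the stray field $H[m]\in L^2(\R^3,\R^3)$ is determined by
\begin{align}
\label{eq:Maxwell}
 \operatorname{div}\big(H[m]+\chi_\Omega m\big)=0\,,\qquad \operatorname{curl}H[m]=0\qquad\text{in }\R^3\,.
\end{align}
The magnetization moves according to the Landau-Lifshitz-Gilbert equation (LLG)
\begin{align*}
 m_t=\alpha\,m\times H_{\rm eff}-m\times(m\times H_{\rm eff})\,,\qquad H_{\rm eff}=\Delta m+H[m]+h_{\rm ext}\,,
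\end{align*}
with $\alpha\in\R$, homogeneous Neumann boundary conditions, and $\abs{m}=1$. We are concerned with the following question:
\begin{center}
\itshape Can the magnetization follow a periodic external field periodically?
\end{center}
Huber \cite{Huber} showed that it can, provided the particle is small, the field is weak, and the smallest eigenvalue of the demagnetizing tensor is simple. His proof starts from a minimizer of the energy, whose regularity is the subject of a separate paper \cite{HuberReg}. He constructs the period map near this minimizer by optimal regularity theory and restricts it to a manifold of $S^2$-valued maps. A series of estimates then shows that the linearization has no spectrum on the imaginary axis, so that the implicit function theorem applies. We know of no other proof of this result. Periodic motions of N\'eel walls are treated in \cite{HuberWalls} and \cite{CLMMP}.

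Here we prove Huber's theorem by perturbing a constant vector instead of a minimizer. Stereographic projection removes the constraint $\abs{m}=1$ and makes LLG semilinear. For a particle of size $\eta$, we write the new unknown as its spatial mean plus $\eta$ times a function of mean zero. This leads to a linear system with constant coefficients, whose solution operator is bounded uniformly in $\eta$, and a nonlinear term whose value and derivative vanish at the origin when $\eta=0$. Banach's fixed point theorem then gives a solution on the whole time axis. Its periodicity and its H\"older continuity both follow by comparison with its time translates. Apart from the fixed point theorem, we use only textbook facts on Sobolev spaces and the Neumann Laplacian, and no result of \cite{Huber} or \cite{HuberReg}.

The individual tools are well known. The stereographic form of LLG appears in Lakshmanan and Nakamura \cite{LN}, and Guti\'errez and de Laire \cite{GdL} combine it with Duhamel's formula to solve the Cauchy problem. Separating the spatial mean is the usual approach to parabolic systems with large diffusion (see \cite{CHS}, \cite{Hale}). The construction of bounded solutions by a Green's operator goes back to Perron; for this method, and for the regularity argument in Lemma \ref{lem:linear}, see Henry \cite{Henry}. The reduction of small particles to uniform magnetizations is studied by DeSimone \cite{DeSimone} and by Alouges and Beauchard \cite{AB}. The matrix $B$ below expresses the known stability of the long axis in the uniform model (see for example \cite{CCFP}). The scaling and the shape condition are taken from \cite{Huber}.

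In Section \ref{sec:LLG} we rescale LLG and pass to stereographic coordinates. We separate the mean value in Section \ref{sec:splitting} and solve the resulting linear system in Section \ref{sec:linear}. The theorem is stated and proved in Section \ref{sec:main}.

\section{LLG for small particles in stereographic coordinates}
\label{sec:LLG}
\paragraph{Rescaled LLG.}
Throughout, $\Omega\subset\R^3$ is a bounded $C^{2,1}$-domain with $\abs{\Omega}=1$, and the particle occupies $\Omega_\eta=\eta\,\Omega$. The equations \eqref{eq:Maxwell} are invariant under dilations. Hence $m(t/\eta^2,x/\eta)$ solves LLG on $\Omega_\eta$ with external field $g(t/\eta^2,x/\eta)$ if and only if $m$ solves the rescaled LLG
\begin{align}
\label{eq:LLG}
 m_t=\alpha\,m\times H^{\rm res}_{\rm eff}-m\times(m\times H^{\rm res}_{\rm eff})\,,\qquad
 H^{\rm res}_{\rm eff}=\Delta m+\eta^2H[m]+\eta^2g
\end{align}
in $\R\times\Omega$, with $\partial_\nu m=0$ on $\R\times\partial\Omega$ and $\abs{m}=1$. We write $H^2_N$ for the space of $H^2$-functions on $\Omega$ with vanishing normal derivative, and recall the embeddings $H^1\hookrightarrow L^6$ and $H^2\hookrightarrow W^{1,4}\hookrightarrow C(\overline\Omega)$.

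\paragraph{Stray field and shape condition.}
By \eqref{eq:Maxwell}, the field $-H[m]$ is the orthogonal projection of $\chi_\Omega m$ onto the curl-free fields in $L^2(\R^3,\R^3)$. Restricted to $\Omega$, the operator $H$ is therefore bounded and symmetric on $L^2(\Omega,\R^3)$, and this is all we need to know about it. In particular, the demagnetizing tensor
\begin{align*}
 \dt:\R^3\to\R^3:\ \xi\mapsto-\int_\Omega H[\xi]\,dx
\end{align*}
is symmetric. We express vectors in a positively oriented orthonormal basis $e_1,e_2,e_3$ with $\dt e_j=n_je_j$ and $n_1\le n_2\le n_3$. The shape condition says that $n_1$ is simple, that is,
\begin{align}
\label{eq:shape}
 d_2:=n_2-n_1>0\qquad\text{and}\qquad d_3:=n_3-n_1>0\,.
\end{align}
We assume \eqref{eq:shape} from now on.

\paragraph{Stereographic projection.}
We identify $\C$ with $\R^2$; all derivatives are real derivatives. The map
\begin{align*}
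 \Phi:\C\to S^2:\ w=w_1+iw_2\mapsto\frac{(1-\abs{w}^2,\,2w_1,\,2w_2)}{1+\abs{w}^2}
\end{align*}
is conformal: $\partial_1\Phi$ and $\partial_2\Phi$ are orthogonal and have length $2/(1+\abs{w}^2)$. Thus $\Phi\times\partial_1\Phi=\pm\partial_2\Phi$, and evaluation at $w=0$ shows that the sign is $+$. Consequently,
\begin{align}
\label{eq:conformal}
 \Phi(w)\times\Phi'(w)\zeta=\Phi'(w)(i\zeta)\qquad\text{for all }\zeta\in\C\,.
\end{align}
The real-linear map $Q(w)=\frac14(1+\abs{w}^2)^2\,\Phi'(w)^{\top}:\R^3\to\C$ depends smoothly on $w$ and satisfies
\begin{align}
\label{eq:Q}
 Q(w)\Phi'(w)=I\,,\qquad Q(w)\Phi(w)=0\,,\qquad Q(0)\xi=\tfrac12(\xi_2+i\xi_3)\,.
\end{align}
Moreover, $\Phi'(w)Q(w)\xi$ is the component of $\xi\in\R^3$ orthogonal to $\Phi(w)$, which equals $-\Phi(w)\times(\Phi(w)\times\xi)$. With $z=1+i\alpha$, we obtain from \eqref{eq:conformal} that
\begin{align}
\label{eq:torque}
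 \alpha\,\Phi(w)\times\xi-\Phi(w)\times\big(\Phi(w)\times\xi\big)=\Phi'(w)\big(z\,Q(w)\xi\big)\,.
\end{align}
We abbreviate $\Phi''(w)(\nabla u,\nabla u)=\sum_{j=1}^3\Phi''(w)(\partial_ju,\partial_ju)$.

\begin{lem}
\label{lem:stereo}
Suppose that $w\in C^1\big(\R,L^2(\Omega,\C)\big)\cap C\big(\R,H^2_N(\Omega,\C)\big)$ solves
\begin{align}
\label{eq:w}
 w_t=z\Delta w+z\,Q(w)\Big(\Phi''(w)(\nabla w,\nabla w)+\eta^2H[\Phi(w)]+\eta^2g\Big)\,.
\end{align}
Then $m=\Phi(w)$ belongs to $C^1\big(\R,L^2(\Omega,\R^3)\big)\cap C\big(\R,H^2_N(\Omega,\R^3)\big)$, satisfies $\abs{m}=1$, and solves \eqref{eq:LLG}.
\end{lem}
\begin{proof}
Since $w$ is continuous in $t$ with values in $W^{1,4}\hookrightarrow C(\overline\Omega)$, the chain rule gives the stated regularity together with
\begin{align*}
 m_t=\Phi'(w)w_t\,,\qquad \partial_\nu m=\Phi'(w)\partial_\nu w=0\,,\qquad
 \Delta m=\Phi'(w)\Delta w+\Phi''(w)(\nabla w,\nabla w)\,.
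\end{align*}
Because $Q(w)\Phi'(w)=I$, equation \eqref{eq:w} says that $w_t=z\,Q(w)H^{\rm res}_{\rm eff}$. We apply $\Phi'(w)$ to both sides and use \eqref{eq:torque}.
\end{proof}

\section{Separation of the mean value}
\label{sec:splitting}
We work in the real Banach spaces $X=W^{1,4}(\Omega,\C)$ and $Y=L^2(\Omega,\C)$. For $u\in Y$ we set
\begin{align*}
 \mean{u}=\int_\Omega u\,dx\qquad\text{and}\qquad u^\circ=u-\mean{u}\,,
\end{align*}
and we regard complex numbers as constant functions. We look for a solution of \eqref{eq:w} in the form
\begin{align}
\label{eq:ansatz}
 w=\mean{u}+\eta\,u^\circ\,.
\end{align}
Since $\nabla w=\eta\nabla u$, equation \eqref{eq:w} becomes $w_t=z\Delta w+\eta^2zN$, where
\begin{align*}
 N=N(u,\eta,g)=Q(w)\Big(\Phi''(w)(\nabla u,\nabla u)+H[\Phi(w)]+g\Big)
\end{align*}
and $w$ is given by \eqref{eq:ansatz}. This equation holds if
\begin{align}
\label{eq:split}
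 \mean{u}_t=\eta^2z\mean{N}\qquad\text{and}\qquad u^\circ_t=z\Delta u^\circ+\eta\,zN^\circ\,.
\end{align}
We now define the real-linear map $B:\C\to\C$ and the function $F$ by
\begin{align*}
 B(a_1+ia_2)=z\,(d_2a_1+i\,d_3a_2)\,,\qquad
 F(u,\eta,g)=z\mean{N}+B\mean{u}+\eta\,zN^\circ\,.
\end{align*}
Then \eqref{eq:split} is the system
\begin{align}
\label{eq:system}
 \mean{u}_t=\eta^2\big(-B\mean{u}+\mean{f}\big)\,,\qquad u^\circ_t=z\Delta u^\circ+f^\circ
\end{align}
with $f=F(u,\eta,g)$. The advantage of \eqref{eq:ansatz} is that $F$ has no linear part in $u$ at the origin:

\begin{lem}
\label{lem:F}
The map $F:X\times\R\times L^2(\Omega,\R^3)\to Y$ is continuously differentiable, with $F(0,0,0)=0$ and $D_uF(0,0,0)=0$.
\end{lem}
\begin{proof}
The map $(u,\eta)\mapsto w$ is smooth from $X\times\R$ to $C(\overline\Omega)$. By Taylor's formula, composition with each of the smooth functions $\Phi$, $\Phi''$, $Q$ is a $C^1$-map between spaces of continuous functions on $\overline\Omega$. The remaining operations in $F$ are bounded linear maps and the bounded products $L^4\times L^4\to L^2$ and $C(\overline\Omega)\times L^2\to L^2$. Hence $F$ is of class $C^1$.

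Now let $\eta=0$ and $g=0$. Then $w$ is the constant $a=\mean{u}$, and the definition of $\dt$ gives
\begin{align*}
 F(u,0,0)=Ba-z\,Q(a)\dt\Phi(a)+O\big(\norm{u}_X^2\big)\qquad\text{as }u\to0\,.
\end{align*}
With the help of \eqref{eq:Q} we find
\begin{align*}
 Q(a)\dt\Phi(a)=Q(a)(\dt-n_1I)\Phi(a)=Q(a)\,\frac{(0,\,2d_2a_1,\,2d_3a_2)}{1+\abs{a}^2}
 =d_2a_1+i\,d_3a_2+O\big(\abs{a}^2\big)\,.
\end{align*}
The linear terms cancel, and $F(u,0,0)=O(\norm{u}_X^2)$.
\end{proof}

\section{Bounded solutions of the linear system}
\label{sec:linear}
In this section we solve \eqref{eq:system} for a given right hand side $f$. The matrix of $B$ is
\begin{align*}
 \begin{pmatrix} d_2&-\alpha d_3\\ \alpha d_2&d_3\end{pmatrix},\qquad\text{with}\quad
 \operatorname{tr}B=d_2+d_3\,,\quad \det B=(1+\alpha^2)\,d_2d_3\,.
\end{align*}
Both numbers are positive by \eqref{eq:shape}. Thus both eigenvalues of $B$ have positive real part, and
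\begin{align}
\label{eq:B}
 \int_0^\infty\eta^2\,\norm{e^{-\eta^2sB}}\,ds=\int_0^\infty\norm{e^{-sB}}\,ds<\infty\qquad\text{for every }\eta>0\,.
\end{align}
This is the only use of the shape condition.

We recall the following facts on the Neumann Laplacian (see \cite[Chapter 2]{Grisvard} for the $H^2$-regularity). The operator $-\Delta$ with domain $H^2_N$ is self-adjoint in $L^2$. It has an orthonormal basis of real eigenfunctions $\varphi_0=1,\varphi_1,\varphi_2,\dots$ with eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\dots$, and $\norm{v}_{H^2}\le C\norm{\Delta v}_{L^2}$ for all $v\in H^2_N$ with $\mean{v}=0$. For such $v$, the inequalities of Poincar\'e, H\"older, and Sobolev, together with $\norm{\nabla v}_{L^2}^2\le\norm{v}_{L^2}\norm{\Delta v}_{L^2}$, yield
\begin{align}
\label{eq:GN}
 \norm{v}_X\le C\norm{\nabla v}_{L^4}\le C\norm{\nabla v}_{L^2}^{1/4}\norm{\nabla v}_{L^6}^{3/4}
 \le C\norm{v}_{L^2}^{1/8}\norm{v}_{H^2}^{7/8}\,.
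\end{align}
For $y\in Y$ and $s>0$ we set
\begin{align*}
 S(s)y=\sum_{k\ge1}e^{-z\mu_ks}\,y_k\,\varphi_k\,,\qquad y_k=\int_\Omega y\,\varphi_k\,dx\,.
\end{align*}
Since $\operatorname{Re}z=1$ and $\mu e^{-\mu s/2}\le1/s$, we have
\begin{align}
\label{eq:S}
 \norm{S(s)y}_{L^2}\le e^{-\mu_1s}\norm{y}_Y\,,\qquad
 \norm{S(s)y}_{H^2}\le Cs^{-1}e^{-\mu_1s/2}\norm{y}_Y\,,
\end{align}
and $S(s):Y\to H^2_N$ depends continuously on $s>0$. We write $C_b(\R,Z)$ for the bounded continuous functions with values in a Banach space $Z$, and $\norm{\cdot}_\infty$ for their supremum norm.

\begin{lem}
\label{lem:linear}
For $\eta>0$ and $f\in C_b(\R,Y)$ define
\begin{align*}
 (G_\eta f)(t)=\int_0^\infty\eta^2e^{-\eta^2sB}\mean{f(t-s)}\,ds+\int_0^\infty S(s)f(t-s)\,ds\,.
\end{align*}
\begin{itemize}
\item[(i)] The operator $G_\eta:C_b(\R,Y)\to C_b(\R,X)$ commutes with time translations, and its norm is at most a constant $K=K(\Omega,\alpha)>0$ independent of $\eta$.
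\item[(ii)] If $f\in C^{0,\beta}(\R,Y)$ for some $0<\beta<1$, then $u=G_\eta f$ belongs to $C^1(\R,L^2)\cap C(\R,H^2_N)$ and solves \eqref{eq:system}.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{eq:GN} and \eqref{eq:S}, we have $\norm{S(s)y}_X\le Cs^{-7/8}e^{-\mu_1s/2}\norm{y}_Y$, and this bound is integrable over $(0,\infty)$. Together with \eqref{eq:B} and dominated convergence, this gives (i).

For (ii), we note that the first integral is $\mean{u}$ and the second is $v=u^\circ$. The first is the variation of constants formula, so $\mean{u}$ is of class $C^1$ and solves the first equation in \eqref{eq:system}. We write the second as
\begin{align*}
 v(t)=\int_0^\infty S(s)\big(f(t-s)-f(t)\big)\,ds+(-z\Delta)^{-1}f^\circ(t)\,,
\end{align*}
where the inverse is taken on functions of mean zero. By \eqref{eq:S}, the $H^2$-norm of the integrand is at most $C_f\,s^{\beta-1}e^{-\mu_1s/2}$. Dominated convergence therefore shows that $v\in C(\R,H^2_N)$. For $k\ge1$, the coefficient $v_k(t)=\int_0^\infty e^{-z\mu_ks}f_k(t-s)\,ds$ satisfies $v_k'=-z\mu_kv_k+f_k$. Comparing coefficients, we get
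\begin{align*}
 v(t)-v(0)=\int_0^t\big(z\Delta v(s)+f^\circ(s)\big)\,ds\,.
\end{align*}
The integrand is continuous with values in $L^2$. Hence $v\in C^1(\R,L^2)$, and the second equation in \eqref{eq:system} holds.
\end{proof}

\section{Construction of $T$-periodic solutions}
\label{sec:main}
We can now prove the main theorem of \cite{Huber}. There the neighborhood $V$ may depend on $\eta$; here it does not.

\begin{theorem*}
Let $\alpha\in\R$, and let $\Omega\subset\R^3$ be a bounded $C^{2,1}$-domain with $\abs{\Omega}=1$ whose demagnetizing tensor has a simple smallest eigenvalue. Then there are constants $\eta_0>0$ and $\delta>0$, depending only on $\Omega$ and $\alpha$, for which the following holds. Let $T>0$ and $0<\beta<1$, let $h\in C^{0,\beta}\big(\R,L^2(\Omega,\R^3)\big)$ be $T$-periodic, and set
\begin{align*}
 V=\big\{\lambda\in\R\ \big|\ \abs{\lambda}\,\sup\nolimits_t\norm{h(t)}_{L^2}<\delta\big\}\,.
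\end{align*}
For all $0<\eta\le\eta_0$ and $\lambda\in V$, the rescaled LLG \eqref{eq:LLG} with $g=\lambda h$ has a $T$-periodic solution
\begin{align*}
 m\in C^1\big(\R,L^2(\Omega,\R^3)\big)\cap C\big(\R,H^2_N(\Omega,\R^3)\big)\qquad\text{with }\abs{m}=1\,.
\end{align*}
Accordingly, $m(t/\eta^2,x/\eta)$ is an $\eta^2T$-periodic solution of the original LLG on $\Omega_\eta$ with external field $\lambda h(t/\eta^2,x/\eta)$.
\end{theorem*}
\begin{proof}
Let $K$ be the constant from Lemma \ref{lem:linear}. By Lemma \ref{lem:F} and the mean value inequality, there are $r>0$ and $L>0$ such that
\begin{align}
\label{eq:Lipschitz}
 \norm{F(u,\eta,g)-F(\tilde u,\eta,\tilde g)}_Y\le\frac{1}{2K}\norm{u-\tilde u}_X+L\norm{g-\tilde g}_{L^2}
\end{align}
whenever $\norm{u}_X$, $\norm{\tilde u}_X$, $\abs{\eta}$, $\norm{g}_{L^2}$, $\norm{\tilde g}_{L^2}$ are at most $r$. Since $F(0,0,0)=0$, we can then choose $\eta_0,\delta\in(0,r]$ such that
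\begin{align}
\label{eq:small}
 \norm{F(0,\eta,g)}_Y\le\frac{r}{2K}\qquad\text{for }\abs{\eta}\le\eta_0\text{ and }\norm{g}_{L^2}\le\delta\,.
\end{align}
All these constants depend only on $\Omega$ and $\alpha$.

Let $0<\eta\le\eta_0$, $\lambda\in V$, and $g=\lambda h$. By \eqref{eq:Lipschitz} and \eqref{eq:small}, the map
\begin{align*}
 u\mapsto G_\eta\big[F\big(u(\cdot),\eta,g(\cdot)\big)\big]
\end{align*}
sends the closed ball of radius $r$ in $C_b(\R,X)$ into itself and has Lipschitz constant at most $1/2$ there. Let $u$ be its fixed point. Since $G_\eta$ commutes with translations, \eqref{eq:Lipschitz} gives
\begin{align*}
 \norm{u(\cdot+\tau)-u}_\infty\le\tfrac12\norm{u(\cdot+\tau)-u}_\infty+KL\norm{g(\cdot+\tau)-g}_\infty
\end{align*}
for every $\tau\in\R$, that is,
\begin{align}
\label{eq:shift}
 \norm{u(\cdot+\tau)-u}_\infty\le2KL\,\norm{g(\cdot+\tau)-g}_\infty\,.
\end{align}
Taking $\tau=T$, we see that $u$ is $T$-periodic. Letting $\tau$ vary, we see that $u\in C^{0,\beta}(\R,X)$. By \eqref{eq:Lipschitz}, the function $f=F(u,\eta,g)$ therefore belongs to $C^{0,\beta}(\R,Y)$. Lemma \ref{lem:linear}\,(ii) now shows that $u=G_\eta f$ lies in $C^1(\R,L^2)\cap C(\R,H^2_N)$ and solves \eqref{eq:system}, hence \eqref{eq:split}. Thus $w=\mean{u}+\eta u^\circ$ is a $T$-periodic solution of \eqref{eq:w} in the same class, and by Lemma \ref{lem:stereo}, $m=\Phi(w)$ has the required properties. The last assertion is the scaling from Section \ref{sec:LLG}.
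\end{proof}

\paragraph{Remarks.}
(i) For $\lambda=0$, estimate \eqref{eq:shift} shows that the solution is stationary. The proof of \eqref{eq:shift}, applied to two values of $\lambda$ in place of two translates, shows that $u$ depends Lipschitz continuously on $\lambda$. We neither use nor claim that the stationary solution minimizes the energy.

(ii) The theorem remains true whenever $\dt$ is not a multiple of the identity, and so it also covers flattened spheroids. Indeed, $\dt$ then has a simple eigenvalue, which we label $n_1$, so that $d_2d_3\ne0$. Either $\det B<0$, or $\det B>0$ and $\operatorname{tr}B\ne0$. In both cases $B$ has no eigenvalue on the imaginary axis. Let $P$ be the spectral projection of $B$ for the right half plane, and put $\kappa(s)=e^{-sB}P$ for $s>0$ and $\kappa(s)=-e^{-sB}(I-P)$ for $s<0$. Then $\kappa$ is integrable, and Lemma \ref{lem:linear} holds with the first integral replaced by $\int_\R\eta^2\kappa(\eta^2s)\mean{f(t-s)}\,ds$. Nothing else in the proof changes.

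\end{document}
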